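\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,parskip,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}
\title{Coxeter braids and the Moore bound\\ for biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve asymptotically the degree--diameter problem for biregular bipartite graphs of every even diameter: the Moore bound is attained up to a factor $1-o(1)$ as the two degrees tend to infinity, however unequal they are. We prove the same for odd diameter when the ratio of the degrees is an integer or tends to infinity. The graphs are built from flags over finite fields. A periodic braid bounds their diameter, and a count of points gives their order.
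\end{abstract}

\maketitle

\section{Introduction}

Let $a\le b$ and $k\ge 3$ be integers. A bipartite graph is \emph{$(a,b)$-biregular} if the vertices of one class have degree $a$ and those of the other class have degree $b$. The degree--diameter problem for these graphs, which goes back to Yebra, Fiol and F\`abrega \cite{YFF}, asks for the largest order $n(a,b,k)$ of such a graph with diameter at most $k$. Counting walks gives
\begin{equation}\label{eq:Moore}
n(a,b,k)\le M(a,b,k):=\Big(\frac1a+\frac1b\Big)\,a^{\ce{k/2}}\,b^{\fl{k/2}}.
\end{equation}
For fixed $k$, this agrees with the Moore bound of \cite{YFF, ADFL} up to a factor $1+O(1/a)$.

In this paper we show that \eqref{eq:Moore} is asymptotically sharp for every even $k$, and in most ranges for odd $k$.

\begin{thm}\label{t:main}
Fix $k\ge3$ and put $\rho=b/a$. The following hold as $a\to\infty$, uniformly in $b\ge a$.
\begin{enumerate}
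\item If $k$ is even, then $n(a,b,k)=(1-o(1))\,M(a,b,k)$.
\item If $k=2j+1$ is odd, then
\[
n(a,b,k)\ge(1-o(1))\,\max\Big\{\Big(\frac{\fl\rho}{\rho}\Big)^{j-1},\ \Big(\frac{\rho}{\ce\rho}\Big)^{j}\Big\}\,M(a,b,k).
\]
In particular, $n(a,b,k)=(1-o(1))\,M(a,b,k)$ if $k=3$, if $a$ divides $b$, or if $b/a\to\infty$.
\end{enumerate}
\end{thm}

The maximum in (2) is always at least $2^{-j/2}$, so the theorem gives the order of magnitude of $n(a,b,k)$ in all cases. It leaves the leading constant undetermined only when $k\ge5$ is odd and $b/a$ stays bounded and away from the integers.

For even $k$, the graphs meeting the Moore bound exactly are the incidence graphs of generalised $k$-gons. When $a\ge3$, these exist only for $k\in\{4,6,8\}$ \cite{FH}. Moreover, they satisfy $b-1\le(a-1)^2$ for $k=4,8$ \cite{Higman} and $b-1\le (a-1)^3$ for $k=6$ \cite{HR}. Cames van Batenburg and Korsky \cite{CK} recently showed that the ordinary Moore bound is asymptotically sharp for every diameter, using even and odd partial flags in a vector space; see also \cite{ILMP}. This is the closest earlier work. By passing to bipartite doubles, it essentially gives the case $a=b$ of Theorem \ref{t:main}. For unequal degrees, nearly optimal graphs of small diameter come from projective planes, polar spaces and generalised polygons. We know of no earlier asymptotically optimal construction with $k\ge9$ and $b/a$ bounded away from $1$.

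Our starting point is the following reading of \cite{CK}. Write a Coxeter element as a product $uu'$ of two involutions, in the usual bipartite way. Its lift to the braid group is a root of the full twist \cite{BM}, and an alternating product of $u$ and $u'$ is a reduced decomposition of the longest element. It follows that any two flags are joined by a chain of this type. The chains with generic steps are in bijection with the points of the big cell, so very few chains are wasted.

For even $k$, we apply this to the \emph{relative} Weyl group of a parabolic subgroup of $\Sp_{2n}$. That group has Coxeter number $k$ for every $n\ge k/2$, while one of its generators becomes longer as $n$ grows. Thus one degree can be increased freely. As a by-product we obtain explicit edge-transitive graphs within a factor $1-k^2/q$ of the Moore bound, in which $a$ depends only on $k$ and $q$ and $b$ is arbitrarily large; see Proposition \ref{p:flags}. In particular, the inequalities of Higman and Haemers--Roos have no analogue for graphs that meet the bound only asymptotically.

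For odd $k$, the two generators of the dihedral group of order $2k$ are conjugate, and flags give only equal degrees. We unbalance them by lifting the graph along an abelian group. The lift joins almost all pairs of vertices by short walks. We then show that the remaining pairs can be joined at a negligible cost in degree.

\subsection{Structure of the text}
In \S\ref{s:flags}, we construct the flag graphs and count their edges. In \S\ref{s:unequal}, we produce graphs with a prescribed ratio of maximum degrees, first for even and then for odd diameter. In \S\ref{s:regular}, we make these graphs biregular and prove Theorem \ref{t:main}.

\section{Flag graphs}\label{s:flags}

Throughout, $k\ge3$ is fixed and $j=\fl{k/2}$. All constants may depend on $k$.

\subsection{Basic definitions}
A bipartite graph comes with an ordered pair $(X,Y)$ of non-empty classes. Walks are allowed to backtrack. Such a graph has diameter at most $k$ if and only if the following holds:
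\begin{equation}\label{eq:walks}
\parbox{0.82\textwidth}{any two vertices in opposite classes (for $k$ even), or in the same class (for $k$ odd), are joined by a walk of length exactly $k-1$.}
\end{equation}
Indeed, the distance between two such vertices has the parity of $k-1$, and a shorter walk can be lengthened by backtracking. Conversely, any other pair reduces to such a pair after one step.

Put $E(a,b)=a^{\ce{k/2}}b^{\fl{k/2}}$. Suppose that the diameter is at most $k$, and that the degrees are at most $a$ on $X$ and at most $b$ on $Y$. Counting the walks of length $k-1$ that start at a fixed vertex and end in $X$, we find
\begin{equation}\label{eq:upper}
a|X|\le E(a,b).
\end{equation}
In a biregular graph we have $a|X|=b|Y|$, and \eqref{eq:Moore} follows.

Let $a,b\ge1$ and $\theta\le 1$ be real numbers. We say that a bipartite graph has \emph{type $(a,b;\theta)$} if its diameter is at most $k$, its degrees are at most $a$ on $X$ and at most $b$ on $Y$, and both $a|X|$ and $b|Y|$ lie between $\theta E(a,b)$ and $E(a,b)$.

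We use the standard product of bipartite graphs, cf.\ \cite{Delorme, ILMP}. The graph $\Gamma\otimes\Gamma'$ has classes $X\times X'$ and $Y\times Y'$, and two pairs are adjacent when both coordinates are. Condition \eqref{eq:walks} passes to products, and $E$ is multiplicative. Hence, for $\theta,\theta'\ge0$, the product of graphs of types $(a,b;\theta)$ and $(a',b';\theta')$ has type $(aa',bb';\theta\theta')$. If $k$ is even, exchanging the two classes turns a graph $\Gamma$ of type $(a,b;\theta)$ into a graph $\Gamma^{\op}$ of type $(b,a;\theta)$.

\subsection{Coset graphs}
Let $G$ be $\GL_n(\bF_q)$ or $\Sp_{2n}(\bF_q)$, with Borel subgroup $B$, Weyl group $(W,S)$ and length function $\ell$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let $w_J$ be its longest element, and put $P_J=BW_JB$. Write $w_0=w_S$.

Given $J,J'\subseteq S$, let $\Gamma(J,J')$ be the graph with classes $X=G/P_J$ and $Y=G/P_{J'}$, in which two cosets are adjacent when they meet. It is biregular and edge-transitive, and its edges are indexed by $G/P_{J\cap J'}$. Counting the points of the big Bruhat cell, we see that it has at least
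\begin{equation}\label{eq:cell}
q^{\ell(w_0)-\ell(w_{J\cap J'})}
\end{equation}
edges. The next lemma rests on the usual dictionary between chains of flags and products of Bruhat cells, cf.\ \cite[\S2.3]{KW}.

\begin{lem}\label{l:chain}
Suppose that $w_0=v_1\cdots v_k$ and $\ell(w_0)=\sum\ell(v_i)$, where $v_i\in W_J$ for odd $i$ and $v_i\in W_{J'}$ for even $i$. Then every vertex in $X$ is joined by a walk of length $k-1$ to every vertex in $Y$ if $k$ is even, and to every vertex in $X$ if $k$ is odd.
\end{lem}

\begin{proof}
Let $P_i$ be $P_J$ for odd $i$ and $P_{J'}$ for even $i$. Concatenating reduced words for the $v_i$ gives a reduced word for $w_0$. Every element of $W$ is represented by a subword of it. By the Bruhat decomposition, $G=P_1\cdots P_k$.

If $g=g_1\cdots g_k$ with $g_i\in P_i$, then the cosets $g_1\cdots g_iP_i$, for $1\le i\le k$, form a walk from $P_1$ to $gP_k$. Since $G$ is transitive on $X$, the lemma follows.
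\end{proof}

\subsection{Coxeter braids}
Part (1) of the following proposition is the construction of \cite{CK}. We include its short proof.

\begin{prop}\label{p:flags}
Let $q$ be a prime power.
\begin{enumerate}
\item If $k$ is odd, there is a biregular graph $\Gamma_q$ of type $(a,a;1-k^2/q)$ with both degrees equal to $a=(q+1)^j$.
\item If $k$ is even, then for every $m\ge1$ there is an edge-transitive $(a,b)$-biregular graph $\Gamma_{q,m}$ of type $(a,b;1-k^2/q)$, where
\[
a=(q+1)^{\fl{j/2}},\qquad b=(q+1)^{\ce{j/2}-1}\,\frac{q^{2m}-1}{q-1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $G=\GL_k(\bF_q)$, and let $s_i$ be the transposition $(i,i+1)$. Put $J=\{s_1,s_3,\dots,s_{k-2}\}$ and $J'=\{s_2,s_4,\dots,s_{k-1}\}$. Then $\Gamma_q=\Gamma(J,J')$ has both degrees equal to $(q+1)^j$.

When $w_J$ and $w_{J'}$ are applied alternately, each letter moves one place at a time, pausing once when it reaches an end and then turning back. After $k$ steps the letter $i$ is in place $k+1-i$, whichever of the two is applied first. So both alternating products with $k$ factors equal $w_0$. The lengths add, because $\ell(w_0)=kj$. Lemma \ref{l:chain}, applied to $(J,J')$ and to $(J',J)$, gives \eqref{eq:walks}. By \eqref{eq:cell}, there are at least $q^{kj}\ge(1-k^2/q)(q+1)^{kj}$ edges.

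(2) Take $G=\Sp_{2n}(\bF_q)$ with $n=j+m-1$. Then $W$ is the group of signed permutations of $n$ coordinates. Its generators are $s_i=(i,i+1)$ for $i<n$ and the sign change $s_n$ of the last coordinate. Put $K=\{s_{j+1},\dots,s_n\}$ and
\[
J=K\cup\{s_i: i\le j,\ i\not\equiv j \bmod 2\},\qquad
J'=K\cup\{s_i: i\le j,\ i\equiv j \bmod 2\}.
\]
Let $\Gamma_{q,m}=\Gamma(J,J')$. Its edges are the isotropic flags $V_1\subset\dots\subset V_j$ with $\dim V_i=i$. The endpoint in $X$ forgets the $V_i$ with $i\not\equiv j$, and the endpoint in $Y$ forgets the others. There are $q+1$ ways to restore a forgotten $V_i$ with $i<j$. To restore $V_j$, we choose a line in the $2m$-dimensional space $V_{j-1}^\perp/V_{j-1}$. This gives the stated degrees.

Put $t_i=s_i$ for $i<j$, and let $t_j=s_j\cdots s_{n-1}s_ns_{n-1}\cdots s_j$ be the sign change of the $j$th coordinate. Let $u\in W_J$ be the product of the $t_i$ with $i\not\equiv j$, and let $u'\in W_{J'}$ be the product of the remaining $t_i$. Then $uu'$ is a Coxeter element in the group of signed permutations of the first $j$ coordinates. It is therefore a negative $j$-cycle, and $(uu')^j$ acts as $-1$ on these coordinates. Since $w_K$ acts as $-1$ on the other coordinates, we obtain
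\[
w_0=(uu')^j\,w_K.
\]
Now $\ell(t_j)=2m-1$, so the lengths of the factors on the right add up to at most
\[
j(j+2m-2)+(m-1)^2=n^2=\ell(w_0).
\]
Hence the decomposition is reduced. Lemma \ref{l:chain} applies with $v_k=u'w_K$ and gives \eqref{eq:walks}.

By \eqref{eq:cell}, there are at least $q^{j(j+2m-2)}$ edges. On the other hand, $ab\le q^{j+2m-2}(1-1/q)^{-j}$. So the number of edges is at least $(1-1/q)^{j^2}(ab)^j\ge(1-k^2/q)E(a,b)$.
\end{proof}

For $k=4$, the graph $\Gamma_{q,m}$ is the classical incidence graph of the lines and points of a symplectic polar space. For $k=6$, it joins the isotropic flags $V_1\subset V_3$ to the isotropic planes $V_2$ between them. Its degrees are then $q+1$ and about $q^{2m}$, which violates the Haemers--Roos inequality for $m\ge2$.

\subsection{Equal degrees}

\begin{lem}\label{l:balanced}
Let $\eps>0$. For every sufficiently large integer $D$, there is a graph of type $(D,D;1-\eps)$ with $|X|=|Y|$.
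\end{lem}

\begin{proof}
Let $q$ be the largest prime with $(q+1)^j\le D$. Take $\Gamma_q$ if $k$ is odd, and $\Gamma_{q,1}\otimes\Gamma_{q,1}^{\op}$ if $k$ is even. In both cases the graph is regular of degree $(q+1)^j$. By the prime number theorem, $(q+1)^j/D\to1$ as $D\to\infty$.
\end{proof}

\section{Unequal degrees}\label{s:unequal}

Our goal is to construct graphs of type $(a_0,b_0;1-\eps)$ with a prescribed ratio $b_0/a_0$. It is essential that $a_0$ be bounded independently of this ratio.

\subsection{Even diameter}

\begin{prop}\label{p:even}
Let $k$ be even and $0<\eps<1$. There is a constant $A$ such that, for every real $\rho\ge1$, some graph has type $(a_0,b_0;1-\eps)$ with $a_0\le A$ and $|\log(b_0/a_0)-\log\rho|\le\eps$.
\end{prop}

\begin{proof}
Fix distinct primes $p,q>2k^2/\eps$, and consider $\Gamma_{q,m}\otimes\Gamma_{p,m'}^{\op}$. By Proposition \ref{p:flags}, it has type $(a_0,b_0;1-\eps)$, where $a_0$ does not depend on $m$ and
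\[
\big|\log(b_0/a_0)-(c+2m\log q-2m'\log p)\big|\le\eps/2.
\]
Here $c$ depends only on $k$, $p$ and $q$.

The number $\log p/\log q$ is irrational. So there is a finite set of positive integers $m'$, all satisfying $2m'\log p\ge c+1$, such that the numbers $2m'\log p$ are $\eps/2$-dense modulo $2\log q$. Given $\rho$, choose $m'$ in this set and $m\in\bZ$ such that
\[
|c+2m\log q-2m'\log p-\log\rho|\le\eps/2.
\]
Then $2m\log q\ge1-\eps/2>0$, so $m\ge1$. Since $m'$ ranges over a finite set, $a_0$ is bounded.
\end{proof}

\subsection{Lifts}
For the rest of this section, $k=2j+1$ is odd. The construction below is a variant of the voltage lifts commonly used in this subject \cite{MS}. Its directions lie on a moment curve, as in Wenger's graphs \cite{Wenger}. By a \emph{path} we mean a walk with no repeated vertex.

\begin{lem}\label{l:lift}
Let $\Delta$ be a bipartite graph with $n\ge3$ vertices in each class and degrees at most $d$. There is an integer $r$, depending only on $n$, such that for every positive integer $\rho$ there are a bipartite graph $\Lambda$ and a class-preserving map from its vertices to those of $\Delta$ with the following properties.
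\begin{enumerate}
\item The degrees of $\Lambda$ are at most $dr$ on $X_\Lambda$ and at most $\rho dr$ on $Y_\Lambda$.
\item The fibres have size $(\rho r^2)^j$ over $X_\Delta$ and $(\rho r^2)^j/\rho$ over $Y_\Delta$.
\item If $w$ and $w'$ are joined by a path of length $2j$ in $\Delta$, then every vertex over $w$ is joined to every vertex over $w'$ by a walk of length $2j$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=\prod_p p^{e_p}$, and define the rings
\[
R'=\prod_{p<n}\bF_{p^n},\qquad
R=\prod_{p<n}\bF_{p^{n+e_p}}\times\prod_{p\ge n,\ p\mid\rho}\bF_{p^{e_p}},
\]
where $p$ runs over primes. Put $r=|R'|$, so that $|R|=\rho r$. Choose a surjective homomorphism of additive groups $\pi:R\to R'$.

Each of the fields above has at least $n$ elements. We can therefore choose elements $\xi_y\in R$, for $y\in Y_\Delta$, whose pairwise differences are units. In the same way we choose $\xi_x\in R'$ for $x\in X_\Delta$. For each vertex $w$, put $v_w=(1,\xi_w,\dots,\xi_w^j)$. Let $e\in R^{j+1}$ and $e'\in (R')^{j+1}$ both denote the vector $(0,\dots,0,1)$. By Vandermonde's determinant, any $j+1$ of the vectors $e$ and $v_y$ form a basis of $R^{j+1}$. Likewise, any $j+1$ of the vectors $e'$ and $v_x$ form a basis of $(R')^{j+1}$.

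Consider the abelian group
\[
H=\big(R^{j+1}\oplus (R')^{j+1}\big)\big/\{(ze,\pi(z)e'):z\in R\},
\]
of order $\rho^jr^{2j+1}$. Let $H_y$ be the image of $Rv_y\oplus0$, and let $H_x$ be the image of $0\oplus R'v_x$. Comparing first coordinates, we see that $|H_y|=\rho r$ and $|H_x|=r$.

The vertices of $\Lambda$ over $w$ are the cosets of $H_w$ in $H$. A coset over $w$ is adjacent to a coset over $w'$ if $w$ and $w'$ are adjacent in $\Delta$ and the two cosets meet. A coset of $H_w$ meets at most $|H_w|$ cosets of any other subgroup, which gives (1). Part (2) follows from the orders of the groups.

Now let $w_0,\dots,w_{2j}$ be a path in $\Delta$. We claim that $\sum_iH_{w_i}=H$. Suppose first that its ends lie in $X_\Delta$. Its $j+1$ vertices in $X_\Delta$ generate the image of $(R')^{j+1}$. The quotient of $H$ by this image is $R^{j+1}/Re$, which is generated by the $j$ vertices in $Y_\Delta$. Suppose next that its ends lie in $Y_\Delta$. Its $j+1$ vertices in $Y_\Delta$ generate the image of $R^{j+1}$. As $\pi$ is onto, the quotient is $(R')^{j+1}/R'e'$, which is generated by the $j$ vertices in $X_\Delta$. This proves the claim.

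Given $h,h'\in H$, write $h'-h=h_0+\dots+h_{2j}$ with $h_i\in H_{w_i}$. The cosets $h+h_0+\dots+h_i+H_{w_i}$ then form a walk from $h+H_{w_0}$ to $h'+H_{w_{2j}}$.
\end{proof}

\subsection{Joining the remaining pairs}
The lift may fail to join two vertices whose images in $\Delta$ are not joined by a path of length $2j$. Such pairs are rare, so we can afford to join them by a construction that loses a constant factor.

Let $\sigma$ and $\tau$ be real numbers. A \emph{$(\sigma,\tau)$-system} on a set is an indexed family of subsets, called blocks, such that each point lies in at most $\sigma$ blocks and each block has at most $\tau$ points.

\begin{lem}\label{l:blocks}
Let $\sigma,\tau\ge3$. Every set with at most $\sigma\tau/32$ elements carries a $(\sigma,\tau)$-system in which any two points, distinct or not, lie in a common block.
\end{lem}

\begin{proof}
Let $\mu=\min(\sigma,\tau)$. By Bertrand's postulate, there is a prime $p$ with $\mu/4\le p\le\mu-1$.

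Suppose $\sigma\le\tau$. Since $p^2\fl{\tau/p}\ge p\tau/2\ge\sigma\tau/8$, the set can be mapped to $\bF_p^2$ with fibres of size at most $\tau/p$. Take the preimages of the affine lines as blocks. They have size at most $\tau$, and each point lies in $p+1\le\sigma$ of them.

Suppose $\tau\le\sigma$, and put $g=\fl{\sigma/(p+1)}\ge1$. Since $g\fl{p^2/2}\ge\sigma(p-1)/4\ge\sigma\tau/32$, the set can be divided into $g$ parts of size at most $p^2/2$. For each unordered pair of parts, possibly equal, embed their union in $\bF_p^2$ and take the traces of the affine lines as blocks. They have size at most $p\le\tau$, and each point lies in at most $g(p+1)\le\sigma$ of them.
\end{proof}

\begin{lem}\label{l:patch}
Let $T$ and $F$ be non-empty finite sets. Let $Z$ be a symmetric relation on $T$ in which each element is related to at most $z$ elements, where $z\ge1$. Suppose that
\[
\sigma\ge6jz,\qquad \tau\ge22,\qquad z|F|\le\Big(\frac{\sigma\tau}{256j}\Big)^j.
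\]
Then $T\times F$ carries a $(\sigma,\tau)$-system with the following property. Whenever $(t,t')\in Z$ and $f,f'\in F$, there is a sequence of $j+1$ points from $(t,f)$ to $(t',f')$ in which consecutive points lie in a common block.
\end{lem}

\begin{proof}
Put $\sigma_0=\sigma/2j$. Let $c_1=\fl{\sigma_0\tau/64z}$, and let $c_i=\fl{\sigma_0\tau/64}$ for $2\le i\le j$. These integers are positive, so
\[
c_1\cdots c_j\ge z^{-1}(\sigma_0\tau/128)^j\ge|F|.
\]
Choose non-empty sets $F_i$ with $|F_i|\le c_i$ such that $\widetilde F=F_1\times\dots\times F_j$ is as small as possible subject to $|\widetilde F|\ge|F|$. By minimality, $|\widetilde F|\le2|F|$. Hence there is a surjection $\widetilde F\to F$ with fibres of size at most $2$. It suffices to construct a $(\sigma/2,\tau)$-system with the required property on $T\times\widetilde F$, and to take the images of its blocks.

For each related pair $\{t,t'\}$ and each choice of $f_2,\dots,f_j$, put a $(\sigma_0/z,\tau)$-system from Lemma \ref{l:blocks} on the set $\{t,t'\}\times F_1\times\{(f_2,\dots,f_j)\}$. For each $i\ge2$, put a $(\sigma_0,\tau)$-system from Lemma \ref{l:blocks} on every set obtained by varying the coordinate in $F_i$ and fixing all the others. Each point then lies in at most $j\sigma_0=\sigma/2$ blocks.

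A block of the first kind changes $t$ to $t'$ and corrects the coordinate in $F_1$. The other $j-1$ coordinates are then corrected one at a time.
\end{proof}

\subsection{Odd diameter}

\begin{prop}\label{p:odd}
Let $k$ be odd and $0<\eps<1$. There is a constant $A$ such that, for every positive integer $\rho$, some graph has type $(a_0,\rho a_0;1-\eps)$ with $a_0\le A$.
\end{prop}

\begin{proof}
Choose $0<\delta<1/2$ with $(1-\delta)^2(1+3\delta)^{1-k}\ge1-\eps$. By Lemma \ref{l:balanced}, we can choose an integer $d$ with
\begin{equation}\label{eq:d}
\frac{2k^2}{d}\le\Big(\frac{\delta^2}{256j}\Big)^j
\end{equation}
and a graph $\Delta$ of type $(d,d;1-\delta)$ with $n$ vertices in each class. Note that $n\ge d^{2j}/2$.

Let $Z$ be the set of pairs of vertices in the same class of $\Delta$ that are not joined by a path of length $2j$. By \eqref{eq:walks}, each such pair is joined by a walk of length $2j$ with a repeated vertex. At most $z:=k^2d^{2j-1}$ such walks start at a given vertex, because the step that repeats a specified earlier vertex is forced. So each vertex is related by $Z$ to at most $z$ vertices.

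Choose $D$ with $\delta D\ge\max(6jz,22)$, and a graph $\Delta_1$ of type $(D,D;1-\delta)$ with classes of equal size. Let $r$ and $\Lambda$ be given by Lemma \ref{l:lift}, and let $(X,Y)$ be the classes of $\Gamma=\Lambda\otimes\Delta_1$. The degrees of $\Gamma$ are at most $a_1=drD$ on $X$ and at most $b_1=\rho a_1$ on $Y$. The number $a_1$ does not depend on $\rho$. By Lemma \ref{l:lift}(2),
\begin{equation}\label{eq:sizes}
(1-\delta)^2E(a_1,b_1)\le a_1|X|=b_1|Y|\le E(a_1,b_1).
\end{equation}
By Lemma \ref{l:lift}(3), two vertices in the same class of $\Gamma$ are joined by a walk of length $2j$, unless their images in $\Delta$ form a pair in $Z$.

Using the projection to $\Delta$, identify $X$ with $X_\Delta\times F_X$ and $Y$ with $Y_\Delta\times F_Y$. By \eqref{eq:sizes} and \eqref{eq:d},
\[
z|F_Y|\le z|F_X|\le\frac{z(a_1b_1)^j}{n}\le\frac{2k^2}{d}(a_1b_1)^j\le\Big(\frac{\delta a_1\cdot\delta b_1}{256j}\Big)^j.
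\]
Lemma \ref{l:patch} therefore provides a $(\delta a_1,\delta b_1)$-system on $X$ and a $(\delta b_1,\delta a_1)$-system on $Y$.

The blocks on $X$ have total size at most $\delta a_1|X|=\delta b_1|Y|$. Assign them one by one to vertices of $Y$, each time choosing a vertex whose blocks so far have the least total size. Then each vertex of $Y$ receives blocks of total size at most $2\delta b_1$. Join it to every point of these blocks. Treat the blocks on $Y$ in the same way, with the classes exchanged.

The resulting graph satisfies \eqref{eq:walks}. Its degrees are at most $a_0=(1+3\delta)a_1$ on $X$ and at most $\rho a_0$ on $Y$. By \eqref{eq:sizes} and the choice of $\delta$, it has type $(a_0,\rho a_0;1-\eps)$.
\end{proof}

\section{Biregular graphs}\label{s:regular}

\subsection{Prescribing the degrees}
We now allow $k$ to have either parity. We enlarge the degrees by taking a product, adjust the sizes of the classes by duplicating vertices, and add the missing edges.

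\begin{prop}\label{p:regular}
Let $0<\eps\le1/30$ and $A\ge1$. Let $a\le b$ be integers, with $a$ sufficiently large in terms of $\eps$ and $A$. Suppose that some graph $\Gamma$ has type $(a_0,b_0;1-\eps)$, where
\[
a_0\le A\qquad\text{and}\qquad \lambda:=\frac{b/a}{b_0/a_0}\in\big[\tfrac12,2\big].
\]
Then there is an $(a,b)$-biregular graph of diameter at most $k$ with at least
\[
(1-6\eps)(1+11\eps)^{2-k}\,\min\big\{\lambda^{1-\fl{k/2}},\ \lambda^{\ce{k/2}-1}\big\}\,E(a,b)
\]
edges.
\end{prop}

\begin{proof}
Put
\[
D=\Big\lfloor\frac{\min(a/a_0,\,b/b_0)}{1+10\eps}\Big\rfloor,\qquad
\alpha=\frac{a}{a_0D},\qquad \beta=\frac{b}{b_0D}=\lambda\alpha.
\]
Since $a$ is large, so is $D$. Hence $1+10\eps\le\min(\alpha,\beta)\le1+11\eps$ and $\max(\alpha,\beta)\le3$.

Let $\Delta$ be a graph of type $(D,D;1-\eps)$ with $n$ vertices in each class, and let $(X',Y')$ be the classes of $\Gamma\otimes\Delta$. This product has type $(a/\alpha,b/\beta;1-2\eps)$. Put
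\[
Q=(a/\alpha)^{\ce{k/2}-1}(b/\beta)^{\fl{k/2}-1}\ge D,\qquad N=\fl{(1-5\eps)Q}\ge(1-6\eps)Q.
\]
The size of $X'$ lies between $(1-2\eps)Qb/\beta$ and $Qb/\beta$, and similarly for $Y'$. It follows that
\begin{equation}\label{eq:target}
|X'|\le bN\le(1-3\eps)\beta|X'|,\qquad |Y'|\le aN\le(1-3\eps)\alpha|Y'|.
\end{equation}

Give the vertices $w$ of $\Delta$ independent random weights $m(w)\in\{1,2,3\}$, with mean $(1-2\eps)\beta$ on $X_\Delta$ and $(1-2\eps)\alpha$ on $Y_\Delta$. We have $D/2\le n\le D^{k-1}$. By Hoeffding's inequality and a union bound, for large $D$ there is a choice of weights such that:
\begin{itemize}
\item $X_\Delta$ has total weight at least $(1-3\eps)\beta n$, and every neighbourhood contained in $X_\Delta$ has weight at most $(1-\eps)\beta D$;
\item the same holds for $Y_\Delta$, with $\alpha$ in place of $\beta$.
\end{itemize}
Replace each vertex $(v,w)$ of $\Gamma\otimes\Delta$ by $m(w)$ copies, two copies being adjacent when the originals are. By \eqref{eq:target}, we can delete copies, keeping at least one of each vertex, until the classes $X$ and $Y$ have sizes $bN$ and $aN$. The resulting graph $\Theta$ still satisfies \eqref{eq:walks}. Its degrees are at most $(1-\eps)a$ on $X$ and at most $(1-\eps)b$ on $Y$.

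Among the bipartite graphs on $(X,Y)$ that contain $\Theta$ and have degrees at most $a$ on $X$ and at most $b$ on $Y$, let $\Theta'$ have the most edges. We claim that $\Theta'$ is $(a,b)$-biregular. Suppose not. Since $a|X|=b|Y|$, there are $x\in X$ of degree less than $a$ and $y\in Y$ of degree less than $b$.

By maximality, every vertex in $X$ of degree less than $a$ is adjacent to $y$, so there are at most $b$ such vertices. Thus $\Theta'$ has at least $\eps ab(N-1)>2ab$ edges outside $\Theta$. At most $2ab$ edges have an end adjacent to $x$ or to $y$. We can therefore find an edge $x'y'$ outside $\Theta$ such that $x'$ is not adjacent to $y$ and $y'$ is not adjacent to $x$. Replacing it by $xy'$ and $x'y$ increases the number of edges, a contradiction.

Finally, $\Theta'$ has diameter at most $k$, and its number of edges is
\[
abN\ge(1-6\eps)\,\alpha^{1-\ce{k/2}}\beta^{1-\fl{k/2}}E(a,b).
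\]
If $\lambda\ge1$, then $\alpha\le1+11\eps$ and $\beta=\lambda\alpha$. If $\lambda\le1$, then $\beta\le1+11\eps$ and $\alpha=\beta/\lambda$. The stated bound follows in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The upper bound is \eqref{eq:Moore}. An $(a,b)$-biregular graph with $\theta E(a,b)$ edges has $\theta M(a,b,k)$ vertices, so it remains to bound the number of edges from below. Fix $0<\eps\le1/30$.

Suppose $k$ is even. Apply Proposition \ref{p:regular} to the graph given by Proposition \ref{p:even} for $\rho=b/a$. Here $|\log\lambda|\le\eps$. We obtain
\[
n(a,b,k)\ge(1-O(\eps))\,M(a,b,k)
\]
for all $b\ge a$, as soon as $a$ exceeds a bound depending only on $\eps$ and $k$.

Suppose $k=2j+1$. Apply Proposition \ref{p:regular} to the graphs given by Proposition \ref{p:odd} for the integers $\fl\rho$ and $\ce\rho$. In the first case $\lambda=\rho/\fl\rho\in[1,2]$, and the minimum in Proposition \ref{p:regular} is $(\fl\rho/\rho)^{j-1}$. In the second case $\lambda=\rho/\ce\rho\in[\frac12,1]$, and the minimum is $(\rho/\ce\rho)^j$. Again the threshold for $a$ depends only on $\eps$ and $k$. Letting $\eps$ tend to $0$ completes the proof. \qed

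\subsection{The remaining case}
The integrality of $\rho$ enters only through the surjection $\pi:R\to R'$ in Lemma \ref{l:lift}, which joins pairs of vertices in the class of larger degree. We do not know whether this restriction is necessary. The simplest case left open is whether $n(2c,3c,5)/M(2c,3c,5)$ tends to $1$ as $c\to\infty$. Theorem \ref{t:main} shows that its lower limit is at least $2/3$.

\begin{thebibliography}{ILMP}

\bibitem[ADFL]{ADFL} G.~Araujo-Pardo, C.~Dalf\'o, M.~A.~Fiol and N.~L\'opez, \emph{Bipartite biregular Moore graphs}, Discrete Math. \textbf{344} (2021), 112582.

\bibitem[BM]{BM} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, Finite reductive groups (Luminy, 1994), Progr. Math. \textbf{141}, Birkh\"auser, 1997, 73--139.

\bibitem[CK]{CK} W.~Cames van Batenburg and S.~Korsky, \emph{Asymptotically attaining the Moore bound}, arXiv:2608.03965 (2026).

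\bibitem[Del]{Delorme} C.~Delorme, \emph{Large bipartite graphs with given degree and diameter}, J. Graph Theory \textbf{9} (1985), 325--334.

\bibitem[FH]{FH} W.~Feit and G.~Higman, \emph{The nonexistence of certain generalized polygons}, J. Algebra \textbf{1} (1964), 114--131.

\bibitem[HR]{HR} W.~Haemers and C.~Roos, \emph{An inequality for generalized hexagons}, Geom. Dedicata \textbf{10} (1981), 219--222.

\bibitem[Hig]{Higman} D.~G.~Higman, \emph{Invariant relations, coherent configurations and generalized polygons}, Combinatorics (Breukelen, 1974), Math. Centre Tracts \textbf{57}, 1974.

\bibitem[ILMP]{ILMP} K.~Isham, K.~Lakhotia, L.~Monroe and F.~Petrini, \emph{Kronecker products, polarity quotients and large graph constructions}, arXiv:2608.27253 (2026).

\bibitem[KW]{KW} M.~Kamgarpour and B.~Whitbread, \emph{Counting points on braid varieties and the Deligne--Simpson problem}, arXiv:2603.20499 (2026).

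\bibitem[MS]{MS} M.~Miller and J.~\v{S}ir\'a\v{n}, \emph{Moore graphs and beyond: a survey of the degree/diameter problem}, Electron. J. Combin., Dynamic Survey DS14.

\bibitem[Wen]{Wenger} R.~Wenger, \emph{Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s}, J. Combin. Theory Ser. B \textbf{52} (1991), 113--116.

\bibitem[YFF]{YFF} J.~L.~A.~Yebra, M.~A.~Fiol and J.~F\`abrega, \emph{Semiregular bipartite Moore graphs}, Ars Combin. \textbf{16A} (1983), 131--139.

\end{thebibliography}

\end{document}
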